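# Hook, two-row and two-column rules in the K-theory of the flag manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenart and Sottile gave a cancellation-free rule for multiplying an arbitrary Grothendieck polynomial by a Grassmannian Grothendieck polynomial whose shape is one row or one column. We give cancellation-free rules for all hooks, all two-row shapes and all two-column shapes. They follow from two product formulas for Euler characteristics on positroid varieties.

## 1. Introduction

Let $\mathcal G_u$ be the Grothendieck polynomial of a permutation $u$, with the conventions of [LS]. Fix $k$, and write $G_\lambda=\mathcal G_\lambda(x_1,\dots,x_k)$. Define

$$\mathcal G_u\,G_\lambda=\sum_w c^w_{u,\lambda}\,\mathcal G_w,\qquad \bar c^{\,w}_{u,\lambda}=(-1)^{\ell(w)-\ell(u)-|\lambda|}c^w_{u,\lambda}.$$

Brion [Br1] proved that $\bar c^{\,w}_{u,\lambda}\ge0$. The problem is to compute these numbers without cancellation. The main previous results for arbitrary $u$ are the following.

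* **K-theory.** Lenart [Le] treated a single box, and Lenart and Sottile [LS] a single row or column. Their rule has been extended to quantum K-theory [NS], to equivariant quantum K-theory [FGLX, NNS], and to independent coefficient alphabets [Sa]. In all these extensions $\lambda$ is still a row or a column.
* **Cohomology**, that is, the case $|\lambda|=\ell(w)-\ell(u)$. Sottile [So] treated hooks. Mészáros, Panova and Postnikov [MPP] treated a hook plus a box in the Fomin–Kirillov algebra. Yu [Yu] recently treated two-row shapes.

Other positive rules in K-theory, such as [Bu, KZ, Kn2] and the quantum hook rule [Ha], restrict the permutations involved.

We determine all the K-theoretic coefficients, for arbitrary $u$, $w$ and $k$, whenever $\lambda$ is a hook, has at most two rows, or has at most two columns. These are exactly the partitions not containing $(3,2,1)$. The theorem of [LS] covers those not containing $(2,1)$.

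The result also extends the cohomological rules of [So] and [Yu] to K-theory. To our knowledge, both the hook case and the two-row case are new. We do not treat equivariant or quantum coefficients.

## 2. The rules

Choose $n=k+m$ so that $u,w\in S_n$ and $\lambda$ fits in the $k\times m$ rectangle. Write $w=w_\mu w'$, where $w'\in S_k\times S_m$ and $w_\mu$ is the $k$-Grassmannian permutation of shape $\mu$.

Put $s_{k-i+j}$ in the box $(i,j)$ of $\mu$, in matrix coordinates. Reading the rows from bottom to top, each from right to left, gives a reduced word for $w_\mu$.

A **Le-diagram** of shape $\mu$ is a set $L$ of boxes, called *dots*, with the following property: every box of $\mu$ that has a dot above it in its column and a dot to its left in its row is itself a dot. Let $u_L$ be the product of the subword formed by the non-dots. The map $L\mapsto u_L$ is a bijection onto the Bruhat interval $[e,w_\mu]$. These subwords are reduced, and they are the positive distinguished subexpressions [Po, §19; LW]. Put

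$$N_\lambda(L)=\bar c^{\,w_\mu}_{u_L,\lambda}.$$

Let $*$ be the Demazure product, so that $v*s_i$ is the longer of $v$ and $vs_i$.

**Theorem 1.**

(a) For all $u,w,\lambda$,
$$\bar c^{\,w}_{u,\lambda}=\sum_{L:\ u_L*w'=u}N_\lambda(L),$$
where $L$ runs over Le-diagrams of shape $\mu$. Moreover $N_\lambda(L)=N_{\lambda^t}(L^t)$.

(b) If $\lambda$ is a hook, then $N_\lambda(L)$ is given by Rule A below.

(c) If $\lambda$ has at most two rows, then $N_\lambda(L)$ is given by Rule B below.

Neither rule involves cancellation. Two-column shapes follow from (c) by transposition.

Call a dot *covered* if there is a dot above it in its column. Call it *enclosed* if it is covered and also has a dot to its left in its row. In both rules, first delete the rows and columns that contain no dots.

### Rule A: hooks

The *components* of $L$ are the classes of the equivalence relation on dots generated by lying in a common row or column. Each component, with all other rows and columns deleted, is a Le-diagram.

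First let $L$ be connected, with at least two dots, $k_L$ rows and $m_L$ columns. From the centre of each dot draw a ray east and a ray south. The rays cut the shape into *faces*. A face is *inner* if it does not touch the boundary of the shape, and *outer* otherwise. Define:

* $\gamma$, the number of enclosed dots;
* $d_f$, the number of enclosed dots whose NW or SE corner lies in the face $f$;
* $I$, the set of rows whose rightmost dot has a dot to its left but none above;
* $J$, the set of columns whose lowest dot has a dot above but none to its left.

In four variables $y,\hat y,z,\hat z$, put

$$R_L=\sum_{(j_f)}y^{\,k_L-1-|J|-N}\,\hat y^{\,|J|+N}\,z^{\,m_L-1-|I|-N}\,\hat z^{\,|I|+N},\qquad N=\gamma-\sum_f j_f. \tag{1}$$

The sum is over all choices of an integer $1\le j_f\le d_f-1$ for each inner face $f$. We show in Section 4 that all exponents are nonnegative.

In general, let $L$ have $t$ one-dot components and larger components $C_1,\dots,C_s$. Put

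$$R_L=\sum_{j=0}^{t-1}(\hat y+\hat z)^j\quad(s=0),\qquad R_L=\Sigma^{s-1}(\hat y+\hat z)^t\prod_{i=1}^sR_{C_i}\quad(s\ge1).$$

Here $\Sigma=\hat y+z$ if $C_1$ has at least two columns, and $\Sigma=y+\hat z$ otherwise. The rule is

$$N_{(a,1^{b-1})}(L)=\sum\binom{j-1}{i+j+1-b}\binom{j'-1}{i'+j'+1-a}, \tag{2}$$

summed over the monomials $y^i\hat y^jz^{i'}\hat z^{j'}$ of $R_L$, with multiplicity. We set $\binom{-1}{0}=1$. Otherwise $\binom pq=0$ unless $0\le q\le p$.

### Rule B: two rows

Append a node, the *source*, at the right end of each row. Sources and lowest dots of columns are called *terminals*. Cut each row immediately to the right of every covered dot. This divides the dots and sources into *segments*. Let $n_\sigma$ be the number of terminals in the segment $\sigma$.

List the covered dots of a row from right to left. A *run* is a maximal block of consecutive terms whose nearest dots above all lie in one segment $\tau$. Let $\rho$ be the segment immediately to the right of the first dot of the run. Join $\rho$ to $\tau$, and call $\tau$ the *parent* of $\rho$.

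A segment has at most one parent, which lies in a higher row, so these edges form a forest. Let $d_\sigma$ be the degree of $\sigma$ in it. Put $e_\sigma=2-d_\sigma$ if $\sigma$ contains a source, and $e_\sigma=1-d_\sigma$ otherwise.

Let $c$ be the number of covered dots and $r$ the number of runs. Set $\Delta=(1+z_1)(1+z_2)$ and $\partial g=\dfrac{g(z_1)-g(z_2)}{z_1-z_2}$. Define

$$F_L=(z_1z_2)^{c-r}\Delta^r\prod_\sigma\partial\big(z^{n_\sigma-e_\sigma}(1+z)^{e_\sigma}\big). \tag{3}$$

Let $h_j=h_j(z_1,z_2)$ be the complete symmetric polynomial, with $h_{-1}=0$. Put $\eta_j=h_j+h_{j-1}$ and $\theta_j=\eta_j+\eta_{j-1}$. Define

$$B_\emptyset=1,\qquad B_{(a)}=\theta_a\ \ (a\ge1),\qquad B_{(a,b)}=\Delta\,(z_1z_2)^{b-1}\eta_{a-b}\ \ (b\ge1).$$

The rule is that **$N_\lambda(L)$ is the number of occurrences of $B_\lambda$ in the following subtraction-free expansion of $F_L$.**

Put $g_\sigma=\max(0,-e_\sigma)$ and $\kappa=r-\sum_\sigma g_\sigma$. Then

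$$F_L=(z_1z_2)^{c-r}\Delta^\kappa\prod_\sigma\psi_\sigma,\qquad
\psi_\sigma=\begin{cases}\theta_{n_\sigma-1}&e_\sigma=2,\\ \eta_{n_\sigma-1}&e_\sigma=1,\\ \sum_{j=0}^{g_\sigma}\binom{g_\sigma}{j}(z_1z_2)^jh_{n_\sigma+g_\sigma-1-j}&e_\sigma\le0.\end{cases} \tag{4}$$

*Case $r\ge2$.* Here $\kappa\ge2$. Using $\Delta=1+h_1+z_1z_2$, multiply out $F_L/\Delta^2$ into terms $(z_1z_2)^dh_{\alpha_1}h_{\alpha_2}\cdots$. Each term contributes

$$K_{(a-2-d,\;b-1-d),\alpha}+K_{(a-2-d,\;b-2-d),\alpha} \tag{5}$$

copies of $B_{(a,b)}$. The Kostka number $K_{\pi,\alpha}$ is zero unless $\pi$ is a partition of $|\alpha|$.

*Case $r\le1$.* If $r=1$, then $F_L$ is $B_{(c,c)}$ times a product of $\eta$'s and $\theta$'s. If $r=0$, it is a product of $\theta$'s. Multiply these out using $\theta_j=\eta_j+\eta_{j-1}$ and

$$B_{(a,b)}\,\eta_j=\sum_{i=0}^{2\min(a-b,\,j)}B_{(a+j-\lceil i/2\rceil,\;b+\lfloor i/2\rfloor)}\qquad(b\ge1), \tag{6}$$

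$$B_{(a)}\,\theta_j=B_{(a+j)}+B_{(a+j-1)}+B_{(a,1)}\,\eta_{j-1}\qquad(a,j\ge1). \tag{7}$$

### Examples

**1.** Take the example $k=3$, $u=215436$, $w=426315$ of [LS]. Then $\mu=(3,2,1)$ and $w'=s_1s_4$. Four diagrams contribute: $\{(1,3),(2,1)\}$ together with any subset of $\{(2,2),(3,1)\}$. Their polynomials $R_L$ are

$$1+\hat y+\hat z,\qquad \hat z(\hat y+\hat z),\qquad \hat y(\hat y+\hat z),\qquad \hat y\hat z(\hat y+\hat z).$$

Rule A gives $\bar c^{\,w}_{u,(1,1)}=1+0+1+0=2$, as in [LS]. It also gives $\bar c^{\,w}_{u,(2,1)}=0+1+1+2=4$. The polynomials $F_L$ are $\theta_1^2$, $\theta_1\theta_2$, $\Delta\theta_1$ and $\Delta\eta_1\theta_1$, and Rule B gives the same two numbers.

**2.** For $k=3$, $u=132546$, $w=356124$, the only diagram is

$$\begin{matrix}\bullet&\circ&\bullet\\ \circ&\bullet&\bullet\\ \bullet&\bullet\end{matrix}$$

It has $\gamma=2$, $|I|=|J|=1$, and one inner face, with $d_f=2$. Thus $R_L=\hat y^2\hat z^2$, and each of $(2,1)$, $(3,1)$, $(2,1,1)$, $(3,1,1)$ has $N_\lambda=1$. Rule B gives
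$$F_L=\Delta^3=B_{(2,1)}+B_{(2,2)}+B_{(3,1)}+2B_{(3,2)}+B_{(3,3)}.$$

## 3. Reduction to networks

### 3.1. Proof of Theorem 1(a)

This is a K-theoretic form of descent cycling [Kn1]. Let $i\ne k$ and $ws_i<w$. The isobaric divided difference $\pi_i$ commutes with multiplication by $G_\lambda$ and sends $\mathcal G_v$ to $\mathcal G_{\min(v,vs_i)}$. The coefficient of $\mathcal G_{ws_i}$ in $\pi_i(\mathcal G_uG_\lambda)$ is therefore

$$c^w_{u,\lambda}+c^{ws_i}_{u,\lambda}=c^{ws_i}_{\min(u,us_i),\lambda}.$$

Equivalently, $\bar c^{\,w}_{u,\lambda}=\sum_{v*s_i=u}\bar c^{\,ws_i}_{v,\lambda}$. Iterate along a reduced word for $w'$, and use that $c^{w_\mu}_{v,\lambda}=0$ unless $v\le w_\mu$. This proves the formula.

Conjugation by the longest permutation $w_0$ induces an automorphism of $K(Fl_n)$. It sends $s_i$ to $s_{n-i}$, so it transposes shapes and Le-diagrams. This proves the symmetry. ∎

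### 3.2. Euler characteristics

Let $S$ be the tautological bundle on $Gr(k,n)$. Its K-theoretic roots are $1-x_1,\dots,1-x_k$. For $f\in K(Gr(k,n))$, let $\langle f\rangle_L$ be the coefficient of $\mathcal G_{w_\mu}$ in $\mathcal G_{u_L}f\in K(Fl_n)$.

Let $\Omega_w$ be the Schubert variety of dimension $\ell(w)$, and $\Omega^u$ the opposite Schubert variety of codimension $\ell(u)$. The classes $[\mathcal O_{\Omega_w}(-\partial\Omega_w)]$ are dual to the classes $[\mathcal O_{\Omega^w}]=\mathcal G_w$ under the Euler pairing. Also $[\mathcal O_{\Omega^u}][\mathcal O_{\Omega_w}]=[\mathcal O_{\Omega^u\cap\Omega_w}]$. See [Br2, §§3.4, 4.1].

Let $\Theta$ be the zero divisor of the Plücker coordinate indexed by $w_\mu(\{1,\dots,k\})$, so that $\mathcal O(-\Theta)\cong\det S$. Every inversion $(a,b)$ of $w_\mu$ has $a\le k<b$. By Chevalley's formula, $\Theta$ therefore cuts out the reduced boundary of the normal variety $\Omega_{w_\mu}$.

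The image $\Pi_L\subset Gr(k,n)$ of $\Omega^{u_L}\cap\Omega_{w_\mu}$ is a positroid variety. It has rational singularities, and the derived pushforward of the structure sheaf of $\Omega^{u_L}\cap\Omega_{w_\mu}$ is $\mathcal O_{\Pi_L}$ [KLS]. Hence

$$\langle f\rangle_L=\chi(\Pi_L,\ \mathcal O(-\Theta)\otimes f). \tag{8}$$

### 3.3. Networks

In the reduced word of $w_\mu$, replace the letter $s_a$ at a dot $P$ by the matrix $1+t_PE_{a+1,a}$, with $t_P\in\mathbb C^*$. Replace the other letters by permutation matrices. By [MR, Proposition 5.2], the product parametrizes a dense open subset of $\Omega^{u_L}\cap\Omega_{w_\mu}$, contained in the open cell of $\Omega_{w_\mu}$. (The signs in the permutation matrices of [MR] can be absorbed into the $t_P$.) That cell embeds in $Gr(k,n)$, so we obtain a birational parametrization $t\mapsto V(t)$ of $\Pi_L$.

Index the coordinates of $\mathbb C^n$ by the steps of the southeast border of $\mu$, that is, by the $k$ rows and $m$ columns. Apply the matrices one box at a time. A vector $v$ then extends uniquely to all unit edges of the shape, as follows. At a non-dot, opposite edges carry equal values. At a dot $P$,

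$$v_{\rm bottom}=v_{\rm left}=:v_P,\qquad v_{\rm right}=v_{\rm top}+t_Pv_P .$$

The vector lies in $V(t)$ exactly when it vanishes on the north border.

Let $P^\to$ be the nearest dot or source to the right of $P$, and $P^\uparrow$ the nearest dot above $P$. For $v\in V(t)$ the equations become

$$t_Pv_P=v_{P^\to}-v_{P^\uparrow}, \tag{9}$$

where the last term is absent if $P$ is uncovered. The coordinate $v_i$ of a row is the value at its source. The coordinate $v_j$ of a column is the value at its lowest dot, or $0$ if it has none. The row coordinates are free, so $V(t)$ is the graph of a $k\times m$ matrix $M$.

Dually, a covector $\xi\in V(t)^\perp$ extends to all edges. It vanishes on the west border and passes straight through non-dots. At a dot it satisfies
$$\xi_{\rm top}=\xi_{\rm right}=:\xi_P,\qquad \xi_{\rm left}=\xi_{\rm bottom}+t_P\xi_P.$$
At every box,

$$(v\xi)_{\rm left}+(v\xi)_{\rm top}=(v\xi)_{\rm bottom}+(v\xi)_{\rm right}. \tag{10}$$

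If $P=(i,j)$, then $v_P$ is a nonzero multiple of $v_i$ plus a combination of higher row coordinates. So $v_P$ is generically nonzero. The same holds for $\xi_P$, using the free column coordinates of $\xi$.

### 3.4. Faces

**Lemma 2.** Let $L$ be connected, with no empty row or column.

(a) One face, denoted $0$, contains the north and west borders. The other faces correspond bijectively to the dots: the face $P$ is the one containing the SE corner of the dot $P$. Let the parent $P^*$ be the face at the NW corner of $P$. This defines a tree rooted at $0$. All lattice points of the face $P$ and of its descendants lie weakly southeast of the SE corner of $P$.

(b) The $n+1$ lattice points of the southeast border lie in distinct faces, except that both ends lie in the face $0$. Hence there are $|L|+1-n$ inner faces.

(c) Every inner face has $d_f\ge1$.

*Proof.* Call a unit edge *idle* if no ray crosses it. Faces correspond to the connected components of the graph of lattice points and idle edges.

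(a) Start from the north and west borders and add the boxes row by row. Each box adds its SE corner and two edges. At a dot neither new edge is idle, so a new component appears. At a non-dot the Le-condition makes at least one new edge idle. If both are idle, then all four edges of the box are idle. So a non-dot neither creates nor merges components, and its new point joins a point to the north or west. This proves (a).

(b) The union of the rays is connected and meets every step of the southeast border. An idle path between two border points, other than the two ends, would separate it.

(c) Take a lattice point of $f$ with maximal coordinate sum. It is the NW corner of a box whose top and left edges are not idle. By the Le-condition, this box is an enclosed dot. ∎

## 4. Two product formulas

Define polynomials with coefficients in $K(Gr(k,n))$ by

$$\mathsf H(z)=\prod_{i=1}^k\frac{1-x_i}{1+zx_i},\qquad \mathsf E(y)=\prod_{i=1}^k(1-x_i-yx_i).$$

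With $q=1+1/z$ and $q'=1+1/y$, the splitting principle gives identities of rational functions

$$\sum_aq^a\,\mathrm{Sym}^aS^*=(-z)^k\mathsf H(z),\qquad \sum_aq'^{\,a}\,\mathrm{Sym}^a(\mathbb C^n/S)=(-y)^m\mathsf E(y). \tag{11}$$

Put $\Phi_L=(-1)^{|L|}\langle\mathsf E(y)\mathsf H(z)\rangle_L$. In formulas for $\Phi_L$ we substitute $\hat y=1+y$ and $\hat z=1+z$.

**Theorem 3.**

(i) For every $L$, we have $(-1)^{|L|}\langle\mathsf H(z_1)\mathsf H(z_2)\rangle_L=F_L$.

(ii) If $L$ is connected and has at least two dots, then $\Phi_L=(1+y+z)R_L$.

The part of $F_L$ of degree $|L|$ is $(z_1z_2)^c\prod_\sigma h_{n_\sigma-1}$. Thus (i) is a K-theoretic extension of Yu's product over parallel classes [Yu].

By (9), $V(t)$ is the direct sum of the spaces attached to the components of $L$ and one coordinate line for each empty row. By (8), the left sides in Theorem 3 are therefore multiplicative over components. They are also unchanged when empty rows and columns are deleted.

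We prove Theorem 3 in Sections 5–7. First we deduce the rules.

Let $[\lambda]$ be the diagram of shape $\lambda$ in which every box is a dot. Then $u_{[\lambda]}=e$, so $f=\sum_\lambda\langle f\rangle_{[\lambda]}G_\lambda$. Consequently

$$(-1)^{|L|}\langle f\rangle_L=\sum_\lambda N_\lambda(L)\,(-1)^{|\lambda|}\langle f\rangle_{[\lambda]}. \tag{12}$$

### Proof of Theorem 1(b)

Put $\zeta_1=1$, and $\zeta_a(z)=z^{a-2}(1+z)$ for $a\ge2$. We first compute $\Phi_{[\lambda]}$.

* We have $\Phi_{[\emptyset]}=1$, and a direct computation on $\mathbb P^1$ gives $\Phi_{[(1)]}=2+y+z$.
* For any other hook, Theorem 3 gives $\Phi_{[(a,1^{b-1})]}=(1+y+z)\zeta_a(z)\zeta_b(y)$.
* If $\lambda\supseteq(2,2)$, the face of the dot $(1,1)$ is inner with $d_f=1$. So $\Phi_{[\lambda]}=0$.

By (12),
$$\Phi_L=\text{constant}+(1+y+z)\sum_{a,b}N_{(a,1^{b-1})}(L)\,\zeta_a(z)\zeta_b(y).$$

On the other hand, multiplicativity gives $\Phi_L=(1+y+z)R_L$ if $s\ge1$, and $\Phi_L=1+(1+y+z)R_L$ if $s=0$. Therefore

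$$R_L=\sum_{a,b}N_{(a,1^{b-1})}(L)\,\zeta_a(z)\zeta_b(y).$$

Call a pair $(i,j)$ *admissible* if $i\ge0$ and $j\ge1$, or if $i=j=0$. For such a pair,
$$z^i(1+z)^j=\sum_a\binom{j-1}{i+j+1-a}\zeta_a(z).$$
So (2) follows once both exponent pairs of every monomial of $R_L$ are shown to be admissible.

Consider (1). Let $\delta$ count the dots with no dot above and none to the left. Then $|L|=\gamma+k_L+m_L-\delta$, so there are $\gamma-\delta+1$ inner faces. Hence $N\le\delta-1$. The dots counted by $|J|$ and by $\delta$ are distinct leftmost dots of rows, so $|J|+N\le k_L-1$.

The edges $PP^*$ with $P$ enclosed form a forest with $\gamma$ edges and degrees $d_f$. In a tree with at least one edge, the number of edges exceeds $\sum(\deg-1)$ by one. By Lemma 2(c), it follows that $N\ge1$ if $\gamma\ge1$.

If $\gamma=0$, then $N=0$. If also $k_L\ge2$, some column has two dots, and this column belongs to $J$.

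So the $y$-exponents in (1) are admissible, and the exponent of $\hat y$ is positive when $k_L\ge2$. The symmetric statements hold for $z$. Admissibility is preserved by products. The choice of $\Sigma$ ensures that multiplying by $\Sigma$ preserves it too. ∎

### Proof of Theorem 1(c)

If $\lambda$ has at least three rows, the dot $(2,1)$ of $[\lambda]$ is a segment with $n_\sigma=e_\sigma=0$. Hence $F_{[\lambda]}=0$. If $\lambda$ has at most two rows, (3) gives $F_{[\lambda]}=B_\lambda$.

The $B_\lambda$ are linearly independent, since their top-degree parts are the Schur polynomials $s_\lambda(z_1,z_2)$. By (12), $N_\lambda(L)$ is the coefficient of $B_\lambda$ in $F_L$. It remains to justify the expansion described in Rule B.

If $d_\sigma=0$, every dot of $\sigma$ is a terminal. If in addition $\sigma$ contains a source, it is a whole row. Hence $n_\sigma\ge e_\sigma$ whenever $e_\sigma>0$. Formula (4) now follows from $\partial z^{j+1}=h_j$ and the binomial theorem.

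Counting edges and degrees as above gives
$$\kappa=\#\{\text{trees with at least one edge}\}+\#\{\text{source segments of degree}\ge2\}.$$
The first run in the highest row containing a covered dot joins two source segments. If $r\ge2$, then either one of them has degree at least two, or there is a second tree with an edge. So $\kappa\ge2$. If $r=1$, then $\kappa=1$ and all $e_\sigma\ge1$. If $r=0$, then $c=0$ and all $e_\sigma=2$.

Finally we check (5), (6) and (7).

* The identity $\Delta h_j=\eta_{j+1}+z_1z_2\eta_j$ gives $\Delta^2s_{(a,b)}=B_{(a+2,b+1)}+B_{(a+2,b+2)}$. This yields (5).
* Formula (6) follows by applying $h_ph_j=\sum_{i=0}^{\min(p,j)}(z_1z_2)^ih_{p+j-2i}$ to the four terms of $\eta_{a-b}\eta_j$.
* Formula (7) is the identity $\theta_a\theta_j-\Delta\eta_{a-1}\eta_{j-1}=\partial\big(z^{a+j-2}(1+z)^3\big)$. It follows by substituting $\eta_j=\partial(z^j(1+z))$ and $\theta_j=\partial(z^{j-1}(1+z)^2)$. ∎

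## 5. A comparison lemma

From now on $L$ has no empty row or column. Let $Z\subset\Pi_L\times\mathbb C^{2n}$ be the total space of $S\oplus S$ or of $S\oplus S^\perp$. The torus $T=(\mathbb C^*)^2$ scales the two summands. By (8) and (11), Theorem 3 amounts to computing the $T$-character of $\chi(Z,\mathcal O(-\Theta))$. We compute it on a simpler birational model.

Let $W$ be a Gorenstein $T$-variety with rational singularities, projective over $\mathbb C^{2n}$ and equivariantly birational to $Z$ over $\mathbb C^{2n}$. Write $\mathbb K$ for the common function field.

We consider divisorial valuations $\nu$ of $\mathbb K$ that have a centre on $W$, or equivalently on $Z$. Write $\mathfrak o$ for the valuation ring, and call its elements *integral*. Let $\mathrm{ld}(\nu)\ge1$ be the log discrepancy: one plus the order, along the divisor defining $\nu$, of a local generator of $\omega_W$.

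**Lemma 4.** Let $D$ be an effective $T$-invariant Cartier divisor on $W$. Suppose that every $\nu$ satisfies:

1. $\nu(\Theta)\le\nu(D)$;
2. $\nu(D)\le\mathrm{ld}(\nu)$;
3. if $\nu(D)=\mathrm{ld}(\nu)$, then $\nu(\Theta)>0$.

Then $H^i(Z,\mathcal O(-\Theta))\cong H^i(W,\mathcal O(-D))$ as $T$-modules, for all $i$.

*Proof.* This is the local vanishing argument for multiplier ideals [La, §§9.1, 9.4]. Take an equivariant common projective resolution $f:\widetilde W\to W$, $g:\widetilde W\to Z$, and put $\Gamma=f^*D-g^*\Theta$.

The hypotheses give $0\le\Gamma\le K_{\widetilde W/W}$. So $\Gamma$ and $K_{\widetilde W/W}-\Gamma$ are effective and $f$-exceptional. Hence $f_*\mathcal O(\Gamma)=\mathcal O_W$ and $f_*\omega_{\widetilde W}(-\Gamma)=\omega_W$.

Since $\mathcal O(\Theta)$ is globally generated, $-\Gamma$ is $f$-nef. Relative Kawamata–Viehweg vanishing gives $Rf_*\omega_{\widetilde W}(-\Gamma)=\omega_W$. Grothendieck duality then gives $Rf_*\mathcal O(\Gamma)=\mathcal O_W$.

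Thus $Rf_*\mathcal O(-g^*\Theta)=\mathcal O(-D)$. Also $Rg_*\mathcal O(-g^*\Theta)=\mathcal O(-\Theta)$, because $Z$ has rational singularities. Both identifications are natural, hence equivariant. ∎

We check the hypotheses with three elementary tools.

**(T1) Costs.** The ratios of Plücker coordinates to the one defining $\Theta$ are, up to sign, the minors of $M$, including $1$. So $-\nu(\Theta)$ is the least valuation of a minor. In particular, $\nu(\Theta)=0$ exactly when $M$ is integral.

Suppose $v\in V$ is integral whenever its row coordinates lie in a sublattice of $\mathfrak o^k$ of colength $N$. Then $\nu(\Theta)\le N$. Indeed, if $U$ is a basis matrix of the sublattice, then $U\cdot(1\mid M)$ has integral maximal minors.

We build such sublattices in steps. Suppose an integral vector $b$ depends linearly on $v$, and $C$ is a nonsingular integral square matrix. Requiring $C^{-1}b$ to be integral increases the colength by at most $\nu(\det C)$. We call this the *cost* of the step.

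**(T2) Logarithmic forms.** Suppose $\omega_W$ is generated at the centre of $\nu$ by $\bigwedge_h dg_h\wedge\bigwedge_a d\log f_a$. Then $\mathrm{ld}(\nu)\ge\sum_h\nu(g_h)$. This holds because a wedge of logarithmic differentials has at most a simple pole along any divisor.

**(T3) Forests.** Take distinct points of $\mathbb P^1(\mathbb K)$, with primitive representatives $p_\sigma\in\mathfrak o^2$. Put $[\sigma,\tau]=\nu(\det(p_\sigma,p_\tau))$. Suppose a rooted forest maximizes the sum of these weights among all forests on the given points. Then:

* $[\sigma,\tau]$ is the least weight on the path from $\sigma$ to $\tau$, and is $0$ if there is no path;
* if $\tau$ is the parent of $\rho$, and $\sigma$ is neither $\rho$ nor a descendant of $\rho$, then $p_\tau\in\mathfrak o\,p_\rho+\mathfrak o\,p_\sigma$.

To see this, use the identity
$$\det(p_\rho,p_\sigma)\,p_\tau=\det(p_\tau,p_\sigma)\,p_\rho+\det(p_\rho,p_\tau)\,p_\sigma.$$
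It gives $[\rho,\sigma]\ge\min([\rho,\tau],[\tau,\sigma])$. So a weight is at least the value claimed in the first assertion. If it were larger, adding or exchanging an edge would increase the sum.

The second assertion is trivial for $\sigma=\tau$. Otherwise the first gives $[\rho,\sigma]=\min([\rho,\tau],[\tau,\sigma])$, and we divide the identity by $\det(p_\rho,p_\sigma)$.

## 6. Proof of Theorem 3(i)

**The model.** A point of $Z$ is a pair $(V,X)$ with $X\in V\otimes\mathbb C^2$. Generically, (9) gives a nonzero vector $X_P\in\mathbb C^2$ at every dot and source. This is a vector-relation configuration in the spirit of [AGPR].

All vectors in a segment $\sigma$ span one line $\ell_\sigma$. At a covered dot $P$, the vectors $X_{P^\to}$ and $X_{P^\uparrow}$ are independent, since only the first involves the source of the row of $P$. So the three vectors in (9) span distinct lines.

Let $W$ be the variety of choices of a line $\ell_\sigma\subset\mathbb C^2$ for each segment, and a vector $X_P\in\ell_\sigma$ for each terminal $P\in\sigma$. It is a vector bundle of rank $n$ over $(\mathbb P^1)^{k+c}$. Since $c=|L|-m$, we have $\dim W=|L|+2k=\dim Z$.

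The map $Z\dashrightarrow W$ is generically injective. To see this, process the dots from bottom to top, and from right to left in each row. At $P$, the vectors $X_P$ and $X_{P^\to}$ are already known. If $P$ is covered, the line of $X_{P^\uparrow}$ is also known. Then (9) determines $t_P$ and $X_{P^\uparrow}$. Hence the map is birational.

Put
$$D=\sum_{\text{sources }i}\{X_i=0\}+\sum_{\text{edges }\rho\tau}\{\ell_\rho=\ell_\tau\}.$$

Fix $\nu$, choose primitive vectors $p_\sigma\in\ell_\sigma$, and write $X_P=\alpha_Pp_\sigma$ for $P\in\sigma$. At terminals $\alpha_P$ is integral, and
$$\nu(D)=\sum_i\nu(\alpha_i)+\sum_{\rho\tau}[\rho,\tau].$$

For $v\in V$, the ratio $b_\sigma=v_P/\alpha_P$ is independent of $P\in\sigma$. At a covered dot $P$, equation (9) gives a linear form $\phi$ on $\mathbb K^2$ with $\phi(p_\sigma)=b_\sigma$ for the segments of $P$, $P^\to$ and $P^\uparrow$. Consecutive dots of a run share two of these segments. Hence:

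> $(\star)$ For a run with edge $\rho\tau$, a single linear form satisfies $\phi(p_\sigma)=b_\sigma$ for $\sigma=\rho$, for $\sigma=\tau$, and for the segments of all dots of the run.

**Condition 1.** Compute the $b_\sigma$ from top to bottom, and from right to left in each row. Making $v_i/\alpha_i$ integral costs $\nu(\alpha_i)$. Making the form of a run integral costs $[\rho,\tau]$. Then all $b_\sigma$, and so all coordinates of $v$, are integral. The total cost is $\nu(D)$.

**Condition 2.** Take any forest on the segments. The diagonals of its edges and the divisors $\{X_P=0\}$ for terminals $P$ have normal crossings. By (T2),

$$\mathrm{ld}(\nu)\ge\sum_{P\text{ terminal}}\nu(\alpha_P)+\sum_{\sigma\sigma'\text{ in the forest}}[\sigma,\sigma']. \tag{13}$$

In particular $\mathrm{ld}(\nu)\ge\nu(D)$.

**Condition 3.** Suppose that $\nu(D)=\mathrm{ld}(\nu)$ and that $M$ is integral. By (13), $\alpha_P$ is a unit at the lowest dot of every column, and (T3) applies to the forest of runs.

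Since $\nu(D)>0$, there is a highest row $i$ whose source or runs contribute positively to $\nu(D)$. Take $v\in V$ with $v_i=1$ and all other row coordinates zero. Its column coordinates are integral, and $b_\sigma=0$ above row $i$.

We claim that $b_\sigma$ is integral for every segment that lies below row $i$, or lies in row $i$ and contains a dot. Induct upward from the last row.

* If $\sigma$ contains a source below row $i$, then $b_\sigma=0$.
* If $\sigma$ contains the lowest dot of a column, the claim is immediate.
* Otherwise $\sigma$ contains $P^\uparrow$ for some dot $P$. The run of $P$ has an edge $\rho\sigma$. The segment $\sigma'$ of $P$ differs from $\rho$ and lies in the same row. By (T3) and $(\star)$, $b_\sigma\in\mathfrak o\,b_\rho+\mathfrak o\,b_{\sigma'}\subseteq\mathfrak o$.

Now let the runs of row $i$, from right to left, have edges $\rho_1\tau_1,\dots,\rho_s\tau_s$. Let $\rho_{s+1}$ be the leftmost segment of the row.

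We have $[\rho_{h+1},\tau_h]=0$ for $1\le h\le s$. For $h=s$ there is no connecting path, since $\rho_{s+1}$ has no parent. For $h<s$, any connecting path passes through $\tau_{h+1}\ne\tau_h$. It then uses the edge of a run in a higher row, which has weight zero.

Since $b_{\tau_h}=0$, property $(\star)$ gives
$$b_{\rho_{h+1}}=b_{\rho_h}\frac{\det(p_{\rho_{h+1}},p_{\tau_h})}{\det(p_{\rho_h},p_{\tau_h})}.$$
Therefore $\nu(b_{\rho_{s+1}})=-\nu(\alpha_i)-\sum_h[\rho_h,\tau_h]<0$. But $\rho_{s+1}$ contains a dot, which contradicts the claim.

**The computation.** Give the two coordinate functions on $\mathbb C^2$ the characters $q_1,q_2$. For every integer $j$,
$$\chi(\mathbb P^1,\mathcal O(j))=\frac{q_1^{j+1}-q_2^{j+1}}{q_1-q_2}.$$
The ideal sheaf of $\{X_i=0\}$ is $\mathcal O(1)$ on the corresponding factor. That of a diagonal is $\mathcal O(-1,-1)$, twisted by the character $q_1q_2$. Hence

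$$\chi(W,\mathcal O(-D))=(q_1q_2)^r\prod_\sigma\frac{q_1^{e_\sigma}(1-q_1)^{-n_\sigma}-q_2^{e_\sigma}(1-q_2)^{-n_\sigma}}{q_1-q_2}.$$

With $q_a=1+1/z_a$, this equals $(-1)^{n+k+c}(z_1z_2)^kF_L$. By Lemma 4, (8) and (11), it also equals $(z_1z_2)^k\langle\mathsf H(z_1)\mathsf H(z_2)\rangle_L$. Since $n+k+c\equiv|L|\pmod 2$, part (i) follows. ∎

## 7. Proof of Theorem 3(ii)

**The model.** A point of $Z$ is now a triple $(V,X,\xi)$ with $X\in V$ and $\xi\in V^\perp$.

For $v\in V$, define a height function $b$ on lattice points. It is zero at the NW corner of the shape, and increases by $v_e\xi_e$ when an edge $e$ is traversed eastward or northward. It is well defined by (10). Such height functions are familiar from the dimer model [KLRR].

On an idle edge $v_e\xi_e=0$, so $b$ is a function on faces. Write $Y_f$ for the height when $v=X$.

Let $Q=\{\sum_aX_a\xi_a=0\}\subset\mathbb C^{2n}$. This quadric cone is Gorenstein with rational singularities. The heights of outer faces are partial sums of the $X_a\xi_a$. The heights of the $g=|L|+1-n$ inner faces give a map

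$$Z\dashrightarrow W=Q\times(\mathbb P^1)^g .$$

Both varieties have dimension $|L|+n$. At a dot, $Y_{P^*}-Y_P=t_PX_P\xi_P$. So the $t_P$ can be recovered box by box from the southeast, and the map is birational. By Lemma 2(b), the $Y_f$ are distinct elements of $\mathbb K$.

Put
$$D=\sum_{P\text{ enclosed}}\{Y_P=Y_{P^*}\}+\sum_{i\in I}\{X_i=0\}+\sum_{j\in J}\{\xi_j=0\}.$$

**Local structure.** Let the dots of row $i$ be $P_1,\dots,P_s$, from right to left. Put $T_h=P_h^*$, and let $T_0$ be the face at the NE corner of $P_1$. Each $T_h$ is $0$ or the face of a dot in a higher row.

By the Le-condition, the non-dots to the right of $P_s$ have idle horizontal edges. Therefore:

* the NE corner of $P_h$ lies in $T_{h-1}$;
* the SW corner of $P_h$ lies in $P_{h+1}$ if $h<s$, and in $T_s$ if $h=s$;
* $T_0$ and $P_1$ are outer, and $b_{T_0}-b_{P_1}=v_i\xi_i$.

Similarly, the SW and SE corners of the lowest dot of column $j$ lie in outer faces, whose heights differ by $v_j\xi_j$.

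If $P_h$ is uncovered, then $T_{h-1}=T_h$. If it is covered, these faces differ, because $Y_{T_{h-1}}-Y_{T_h}=X_{P_h^\uparrow}\xi_{P_h}\neq0$.

Fix $\nu$. Choose primitive vectors $p_f=\alpha_f\cdot(Y_f,1)$, with $\alpha_f=1$ for outer faces, and put $\beta_f=\alpha_fb_f$. The left and bottom edges of a dot $P$ both carry $v_P$ and $X_P$. So there is a linear form $\phi_P$ with

$$\phi_P(1,0)=v_P/X_P,\qquad \phi_P(p_f)=\beta_f\ \text{ for the faces at the NW, SW and SE corners of }P. \tag{14}$$

If $P_h$ is uncovered and $h>1$, then $\phi_{P_h}=\phi_{P_{h-1}}$. Indeed, the two forms agree on $(1,0)$ by (9), and they agree on $p_{P_h}$.

Define
$$\mathrm{wt}(P)=\begin{cases}[P,P^*]&P\text{ enclosed},\\ \nu(X_i)&P\text{ the rightmost dot of a row }i\in I,\\ \nu(\xi_j)&P\text{ the lowest dot of a column }j\in J,\\ 0&\text{otherwise.}\end{cases}$$
In the second case $[P,P^*]=\nu(X_i\xi_i)$, and in the third $[P,P^*]=\nu(X_j\xi_j)$. Hence

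$$\nu(D)=\sum_P\mathrm{wt}(P),\qquad 0\le \mathrm{wt}(P)\le[P,P^*]. \tag{15}$$

**Condition 1.** We make the $\beta_f$ integral row by row from the top. In row $i$, the $\beta_{T_h}$ are already integral, and so is $\beta_{P_1}=b_{T_0}-v_i\xi_i$. For $h=1,\dots,s-1$ we make $\phi_{P_h}$ integral, which makes $\beta_{P_{h+1}}$ integral.

* If $P_h$ is covered, it is enclosed, and the cost is $[P_h,T_h]$.
* If $P_h$ is uncovered and $h>1$, there is no cost.
* If $h=1$ and $P_1$ is uncovered, then $i\in I$. The form takes the values $v_i/X_i$ and $b_{P_1}$ on the basis $(1,0)$, $(Y_{P_1},1)$ of $\mathfrak o^2$. The cost is $\nu(X_i)$.

Now let $P$ be the lowest dot of column $j$. If $P$ has a dot to its left, then $v_j=X_j\phi_P(1,0)$ is integral. The same holds if $P$ is leftmost and uncovered: by connectedness it is not alone in its row, so $\phi_P=\phi_{P^\to}$.

In the remaining case $j\in J$. Then $v_j\xi_j$ is integral, and making $v_j$ integral costs $\nu(\xi_j)$. The total cost is $\nu(D)$.

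**Condition 2.** The heights define a morphism $W\to\mathbb C^{n-1}\times(\mathbb P^1)^g$. For any forest on the faces, the diagonals $\{Y_f=Y_{f'}\}$ of its edges have normal crossings on the target. Choose local coordinates $g_h$ at a general point of the image of the centre of $\nu$, including equations for those diagonals that pass through the point.

Since $dX_a\wedge d\xi_a=d\log X_a\wedge d(X_a\xi_a)$, the residue generator of $\omega_Q$ is
$$\pm\bigwedge_{a=1}^n d\log X_a\wedge\bigwedge_{a=1}^{n-1}d(X_a\xi_a).$$
So $\bigwedge_a d\log X_a\wedge\bigwedge_h dg_h$ generates $\omega_W$ at the centre of $\nu$. By (T2),

$$\mathrm{ld}(\nu)\ge\sum_{ff'\text{ in the forest}}[f,f']. \tag{16}$$

Applying this to the tree of Lemma 2 and using (15) gives $\mathrm{ld}(\nu)\ge\nu(D)$.

**Condition 3.** Suppose that $\nu(D)=\mathrm{ld}(\nu)$ and that $M$ is integral. By (15) and (16), $\mathrm{wt}(P)=[P,P^*]$ for every dot, and (T3) applies to the tree.

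Let $i$ be the highest row containing a dot of positive weight. Take $v\in V$ with $v_i=1$ and all other row coordinates zero.

All $\beta_f$ are integral. For outer faces this holds because $v$ and $\xi$ are integral. For the rest, proceed box by box from the southeast. At a non-dot, the NW corner shares a face with the NE or SW corner. At a dot $P$, the face $f$ at the SW corner is neither $P$ nor a descendant of $P$, by Lemma 2(a). So (T3) and (14) give $\beta_{P^*}\in\mathfrak o\,\beta_P+\mathfrak o\,\beta_f$.

Now consider row $i$. All $\beta_{T_h}$ vanish, because $v$ vanishes above this row. Distinct faces among the $T_h$ have mutual weight zero, because the path between them uses only edges of dots in higher rows.

If $P_h$ is covered, the path from $P_h$ to $T_{h-1}$ passes through $T_h\ne T_{h-1}$. Hence $[P_h,T_{h-1}]=0$. If $P_h$ is uncovered, then $[P_h,T_{h-1}]=\mathrm{wt}(P_h)$, which is zero unless $h=1$ and $i\in I$.

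In particular, $\nu(X_i\xi_i)=[P_1,T_0]$ is either $0$ or $\nu(X_i)$. Either way $\beta_{P_1}=-\xi_i$ is a unit. By (14), for $h<s$,
$$\beta_{P_{h+1}}=\beta_{P_h}\frac{\det(p_{P_{h+1}},p_{T_h})}{\det(p_{P_h},p_{T_h})},$$
so $\nu(\beta_{P_s})=-\sum_{h<s}\mathrm{wt}(P_h)$.

Integrality forces this sum to vanish. Hence $\beta_{P_s}$ is a unit and $\mathrm{wt}(P_s)>0$. As $P_s$ is leftmost, it must be the lowest dot of a column $j\in J$ with $\nu(\xi_j)>0$. But $v_j\xi_j=b_{P_s}-b_{T_s}=\beta_{P_s}$ is a unit. This contradicts the integrality of $v_j$.

**The computation.** Give $X_a$ and $\xi_a$ the characters $q$ and $q'$, so that each $Y_f$ has character $qq'$. The character of $\mathbb C[Q]$ is $(1-qq')(1-q)^{-n}(1-q')^{-n}$.

The rational function
$$\prod_{i\in I}X_i\prod_{j\in J}\xi_j\prod_{P\text{ enclosed}}(Y_P-Y_{P^*})$$
has divisor $D-\sum_{f\text{ inner}}d_f\{Y_f=\infty\}$. For $d\ge1$ we have $\chi(\mathbb P^1,\mathcal O(-d\cdot\infty))=-\sum_{j=1}^{d-1}(qq')^{-j}$. By Lemma 2(c),

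$$\chi(W,\mathcal O(-D))=(-1)^g\,\frac{(1-qq')\,q^{|I|}q'^{\,|J|}(qq')^\gamma}{(1-q)^n(1-q')^n}\prod_{f\text{ inner}}\ \sum_{j=1}^{d_f-1}(qq')^{-j}.$$

With $q=\hat z/z$ and $q'=\hat y/y$, this equals $(-1)^{g+1}z^ky^m(1+y+z)R_L$. By Lemma 4, (8) and (11), it also equals $(-1)^{n+|L|}z^ky^m\,\Phi_L$. The signs agree because $g=|L|+1-n$.

This proves Theorem 3 and completes the proof of Theorem 1. ∎
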